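# A hybrid approach for predicting the full probability law of vibro-acoustic energy in built-up structures

Claude

*Autonomous unpublished manuscript*

*Hybrid methods that combine finite elements with statistical energy analysis (SEA) predict mean energies from a diffuse field assumption. Here that assumption is dropped. Random boundaries are described by random matrix theory, and the rest of the structure may be any dissipative, reciprocal system. The joint probability law of all responses and energies is obtained from one sweep through the subsystems, taken in order of decreasing modal energy. The sweep needs only the direct field model, a Cholesky factor of the inverse SEA matrix and independent Gaussian vectors. Its relative error is proved to be of order $m^{-1/2}$, where $m$ is the smallest effective modal overlap. The bound is uniform in the coupling strengths and in the deterministic subsystems, and its order is sharp. The sweep also gives a closed recursion for mean energies that includes coherent backscattering. The existing hybrid equations omit this effect. For $P$ subsystems they can be too low by a factor $2^{P-1}$, even at infinite modal overlap.*

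*Keywords: hybrid methods, statistical energy analysis, random matrix theory, coherent backscattering*

## 1. Introduction

At mid and high frequencies, nominally identical structures respond very differently to the same load. A useful prediction therefore concerns an ensemble. A designer needs the mean response, and also the probability that a given level is exceeded.

Statistical energy analysis (SEA) [1] gives mean energies when every component carries a diffuse field. Shorter and Langley [2, 3] combined SEA with finite element (FE) models of the stiff components, using a reciprocity relation between direct and reverberant fields. Maksimov and Tanner [4] computed the direct field coherently across the whole structure and coupled the reverberant fields through a field correlation function. Both methods end in a linear system for mean energies. Both assume that the reverberant fields are diffuse and mutually uncorrelated, and neither has an error bound.

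Several approaches go beyond the mean. Langley and Cotoni [5] derived approximate variances, which are often combined with a lognormal law [6]. Whole distributions can be found by sampling random modal models and solving the coupled problem for each sample [7, 8]. For chains of cavities with high loss, product formulas for the fluctuations have been derived within the random coupling model [9, 10]. More is known for a single subsystem. Its response is Gaussian at large modal overlap [11], as Köhnes and Guhr have recently derived together with corrections [12]. It is also enhanced at the source by coherent backscattering [13, 14]. Related interference corrections have been calculated perturbatively for networks of quantum dots [15]. We know of no explicit law with a proved error for a general built-up structure.

This paper gives such a law. We keep the direct field of Ref. [4] and replace the mean energy equations by an explicit random recursion. The Theorem in Sec. 5 shows that this recursion reproduces the joint statistics of the response with error $O(m^{-1/2})$. The error is measured relative to the hybrid prediction for each observed quantity, however small that quantity is. Neither weak coupling nor a special topology is assumed, and the overlap $m$ may come from coupling rather than damping. The proof uses standard tools: invariance identities for random unitary matrices [16], Gaussian interpolation [17] and the random walk picture of a network [18].

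Sec. 2 describes the model. Sec. 3 treats the direct field and the mean transport of power. Sec. 4 contains the estimates for the reverberant field. These are combined into the method and its error bound in Sec. 5. Solvable examples follow in Sec. 6.

## 2. The general set-up

We consider one frequency and one coherent load. There are $P$ stochastic subsystems. The random boundary of subsystem $p$ exchanges $N_p$ propagating waves, or channels, with the rest of the structure. Let $a$ and $b$ be the power-normalised amplitudes leaving and reaching the random boundaries. Then
$$
b=b_0+Ra,\qquad a=Ub,\qquad U=\mathrm{diag}(U_1,\dots,U_P). \tag{1}
$$
The vector $b_0$ is the direct field of Ref. [4], that is, the wave that arrives when all random boundaries absorb. The matrix $R$ is the scattering matrix of the same absorbing problem. It contains the FE models, the propagation across the stochastic subsystems and all damping. We assume only that $R=R^T$ and $\|R\|<1$. No estimate will depend on how close $\|R\|$ is to one.

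The $U_p$ are independent and drawn from the circular orthogonal ensemble (COE). Thus $U_p$ is symmetric and unitary, and its law is invariant under $U_p\mapsto VU_pV^T$ for unitary $V$. This is the standard model of a lossless, reciprocal, chaotic reflector [19]; its relation to Gaussian orthogonal modal models is given in [20]. It is our only statistical assumption.

We write $\langle u,v\rangle=u^\dagger v$, and a bar denotes complex conjugation. The projector onto the channels of subsystem $p$ is $\Pi_p$, and $x_p=\Pi_px$, $R_{pq}=\Pi_pR\Pi_q$. A function $h$ on the subsystems is identified with the matrix $\sum_ph(p)\Pi_p$.

A *response*, such as a pressure or an FE degree of freedom, has the form $\ell(a)=\ell_0+y^Ta$. An *energy* is a finite sum $F=\sum_i|\ell_i|^2$, with any number of terms. Since $U$ and $e^{i\phi}U$ have the same law, the Neumann series for (1) gives $\mathbb Ea=0$. So $\ell_0$ is both the direct field and the ensemble mean.

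The hybrid method follows from assuming $\mathbb E\,aa^\dagger=\sum_p\mathcal E_p\Pi_p$ and using the power balance $|a_p|^2=|b_p|^2$. This gives
$$
M\mathcal E=Q,\qquad M_{pq}=N_p\delta_{pq}-\tau_{pq},\qquad \tau_{pq}=\operatorname{tr}R_{pq}R_{pq}^\dagger,\qquad Q_p=|\Pi_pb_0|^2 . \tag{2}
$$
These are the energy balance equations of Refs. [2, 4] in channel form. In SEA terms, $\mathcal E_p$ is the modal energy divided by $2\pi$. For $p\ne q$ one has $\tau_{pq}=2\pi\omega n_p\eta_{pq}$, with $n_p$ the modal density and $\eta_{pq}$ the coupling loss factor. The hybrid prediction for an energy is
$$
\mathcal H(F)=\sum_i\mathcal H(|\ell_i|^2),\qquad \mathcal H(|\ell|^2)=|\ell_0|^2+\sum_p\mathcal E_p|y_p|^2 . \tag{3}
$$
Subsystems with $\mathcal E_p=0$ are disconnected from the load and are discarded.

The matrix $M$ is symmetric and strictly diagonally dominant. We put
$$
L=M^{-1},\qquad \varepsilon=\max_pL_{pp}, \tag{4}
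$$
and assume $\varepsilon\le1$. The number $m=1/(2\pi\varepsilon)$ is the smallest effective modal overlap. It counts losses through coupling as well as damping.

## 3. Direct field

### 3.1 Closing the random boundaries one at a time

To keep track of dissipated power, we add a block of channels labelled $0$. Let $\tilde R$ be the isometry that sends $a$ to $Ra$ in the blocks $1,\dots,P$ and to $(1-R^\dagger R)^{1/2}a$ in block $0$. Define $\tau_{0q}>0$ from $\tilde R$ as in (2). Then $\sum_{j\ge0}\tau_{jq}=N_q$.

At *level* $k$, the blocks $0,\dots,k$ are *open* (absorbing) and the blocks $k+1,\dots,P$ are *closed* (reflecting). Level $P$ is the direct field problem and level $0$ is the full structure. Let $U_{>k}$ be $U$ with the open blocks set to zero. A source $x$ produces the outgoing wave $G_kx$ and the incident wave $\psi^k(x)$, where
$$
G_k=U_{>k}(1-RU_{>k})^{-1}=G_k^T,\qquad \psi^k(x)=x+\tilde RG_kx . \tag{5}
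$$
Sources may have a component in block $0$, on which $G_k$ vanishes.

Fix $k\ge1$. A wave $\alpha$ emitted from boundary $k$ arrives in the open block $j$ as $S_j\alpha=\psi^k_j(\tilde R\alpha)$. The matrix $r=S_k$ is symmetric. Put $A_j=S_j^\dagger S_j$. Conservation of power gives
$$
T:=1-r^\dagger r=\sum_{j<k}A_j,\qquad \tilde\tau_j:=\operatorname{tr}A_j,\qquad \tilde g_k:=\operatorname{tr}T . \tag{6}
$$
Since $A_0>0$, we have $\|r\|<1$. These quantities depend only on $U_{>k}$.

When boundary $k$ is closed, the wave leaving it satisfies $\alpha=U_k(\psi_k^k(x)+r\alpha)$. With $W=(U_k^{-1}-r)^{-1}$ this gives
$$
\psi^{k-1}(x)=\psi^k\big(x+\tilde RW\psi^k_k(x)\big),\qquad
y^TG_{k-1}x=y^TG_kx+\psi_k^k(y)^TW\psi_k^k(x). \tag{7}
$$

### 3.2 The mean power propagator

Consider the random walk that steps from $q$ to $j$ with probability $\tau_{jq}/N_q$. At level $k$, let $H^k_j(t)$ be the probability that $j$ is the first open block visited from $t$, counting $t$ itself. Then $\sum_{j\le k}H_j^k=1$. Let $L_k$ be the inverse of $M$ restricted to the closed blocks, extended by zero. Conditioning on the first step gives
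$$
H_j^k(t)=\sum_s\tau_{js}L_k(s,t)\qquad(t>k). \tag{8}
$$
The mean counterparts of the quantities in (6) are
$$
\tau_j=\sum_{t\ge0}H^k_j(t)\tau_{tk},\qquad g_k=\sum_{j<k}\tau_j=N_k-\tau_k,\qquad \theta_j=\tau_j/g_k . \tag{9}
$$
Write $h_k=H^k_k$. The Markov property and block inversion of $M$ give
$$
H_j^{k-1}=H_j^k+\theta_jh_k,\qquad L_{k-1}=L_k+g_k^{-1}h_kh_k^T . \tag{10}
$$
Hence
$$
L=\sum_{p=1}^Pg_p^{-1}h_ph_p^T,\qquad h_p(p)=1,\qquad h_p(q)=0\quad(q<p). \tag{11}
$$
So $h_p$ and $g_p$ can be read off the Cholesky factorisation of $L$. We have $0\le h_p\le1$ and $1/g_p\le\varepsilon$. The entries of $L_k$ are non-negative and decrease with $k$.

The rows $s>k$ of (2) can be solved as
$$
\mathcal E_s=\sum_tL_k(s,t)\Big(Q_t+\sum_{1\le q\le k}\tau_{tq}\mathcal E_q\Big). \tag{12}
$$
Keeping only the term $q=k$ and using (8), we obtain, for all $s$,
$$
h_k(s)\,\mathcal E_k\le\mathcal E_s . \tag{13}
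$$

We need one more inequality:
$$
L_{st}\min(1,\tau_{tj})\,\mathcal E_j\le2\mathcal E_s\qquad(1\le s,t,j\le P). \tag{14}
$$
To prove it, note that (8)–(13) hold for any numbering of the subsystems. If $t$ is numbered first, then $L_{st}=h_1(s)L_{tt}$, so (13) gives $L_{st}\mathcal E_t\le L_{tt}\mathcal E_s$. It therefore suffices to treat $s=t$. The case $j=t$ follows from $L_{tt}\le1$. Otherwise number $j$ first and $t$ second. Then $h_1(t)\ge\tau_{tj}/g_2$ by (8), and $L_{tt}\le1/g_2+h_1(t)$ by (11). Thus $\min(1,\tau_{tj})L_{tt}\le2h_1(t)$, and (13) finishes the proof.

## 4. The stochastic reverberant field

We fix a large constant $n_0$ and write $X\prec Y$ if $\|X\|_n=(\mathbb E|X|^n)^{1/n}\le CY$. This is to hold for any given $n$, once $n_0$ is large enough in terms of $n$ and $P$. The constant $C$ depends only on $n$, $P$ and $n_0$.

Such bounds can be multiplied, by Hölder's inequality, and summed over any number of terms, by Minkowski's inequality. They can also be applied conditionally. The number of these operations in the proof is bounded in terms of $P$, so a single $n_0$ suffices.

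A *standard Gaussian* below has independent circular complex entries of unit variance.

### 4.1 A single stochastic subsystem

**Lemma 1.** *Let $U$ be a COE matrix, and let $r=r^T$ be fixed with $\|r\|<1$. Put $W=(U^{-1}-r)^{-1}$, $T=1-r^\dagger r$ and $g=\operatorname{tr}T$, and suppose that $g\ge n_0$. Then the following hold for fixed vectors.*

*(a) $y^TWx\prec g^{-1/2}|x||y|$.*

*(b) If $0\le A\le T$, then*
$$\langle Wx,AWx'\rangle-g^{-1}\operatorname{tr}A\,\langle x,x'\rangle\prec g^{-1}(\operatorname{tr}A)^{1/2}|x||x'|.$$

*(c) Let $f_i=y_i^TWx$ and $\hat f_i=g^{-1/2}y_i^T(|x|\zeta+\gamma\bar x)$, where the vector $\zeta$ and the scalar $\gamma$ are standard Gaussians, independent of each other and of $U$. Put $\sigma_i=g^{-1/2}|x||y_i|$ and $f^t=\sqrt t\,f+\sqrt{1-t}\,\hat f$. For real $\Psi\in C^2$ with polynomially bounded derivatives,*
$$
|\mathbb E\Psi(f)-\mathbb E\Psi(\hat f)|\le\frac C{\sqrt g}\int_0^1\Big(\sum_i\sigma_i\|\nabla_i\Psi(f^t)\|_2+\sum_{i,j}\sigma_i\sigma_j\|\nabla_i\nabla_j\Psi(f^t)\|_2\Big)\frac{dt}{\sqrt t}. \tag{15}
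$$

**Proof.** By Takagi's factorisation and the invariance of the COE, we may take $r$ diagonal with entries in $[0,1)$. We may also take $|x|=1$. Put $v=Wx$.

*Conservation of power.* Since $U^{-1}W=1+rW$ and $U$ is unitary,
$$
K:=\bar WTW=1+rW+\bar Wr . \tag{16}
$$
This has two consequences. First, $S=T^{1/2}WT^{1/2}$ satisfies $\|S\|^2\le1+2\|S\|$, so $\|S\|\le3$. Second, $\kappa=\operatorname{tr}T(1+rW)$ satisfies $2\operatorname{Re}\kappa=g+\operatorname{tr}TK\ge g$.

*An integration by parts formula.* For anti-Hermitian $Z$, the flow $U\mapsto e^{tZ}Ue^{tZ^T}$ preserves the COE. Its generator $\delta_Z$ acts by
$$
\delta_ZW=(1+Wr)ZW+WZ^T(1+rW),\qquad
\delta_Z\bar W=-(1+\bar Wr)Z^T\bar W-\bar WZ(1+r\bar W).
$$
Both expressions are complex linear in $Z$. Hence $\mathbb E\,\delta_Z\Phi=0$ for every complex $Z$ and every $C^1$ function $\Phi$ of $W$ and $\bar W$.

Apply this with $Z=\bar ye_c^T$ to the function $T_{cc}\bar v_c\Phi$, and sum over the channels $c$. With $\rho(u,u')=u^TWT(1+rW)u'$, the result is
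$$
\mathbb E\Big[\big(\bar\kappa\,\overline{y^Tv}+\overline{\rho(y,x)}\big)\Phi\Big]=\mathbb E\,\mathcal D_y\Phi . \tag{17}
$$
Here $\mathcal D_y$ is $\delta_Z$ evaluated at $Z=\bar yv^\dagger T$. For a fixed vector $z$,
$$
\mathcal D_y(z^Tv)=\langle y,(1+rW)z\rangle\langle x,Kx\rangle+\langle y,(1+rW)x\rangle\langle x,Kz\rangle, \tag{18}
$$
$$
\mathcal D_y\,\overline{z^Tv}=-\overline{\rho(x,z)\,y^Tv}-\overline{\rho(x,x)\,y^TWz}. \tag{19}
$$

*Part (a).* Let $n$ be even, and let $\mu$ be the supremum of $\|y^TWx\|_n$ over unit vectors. It is finite because $\|r\|<1$. For unit vectors, (16) gives $\|\langle u,Ku'\rangle\|_n\le1+2\mu$. Since $|T^{1/2}Wu|^2=\langle u,Ku\rangle$, it also gives $\|\rho(u,u')\|_n\le3(1+\mu)$. The right sides of (18) and (19) therefore have $L^{n/2}$ norms at most $4(1+\mu)^2$ and $6(1+\mu)^2$.

In (17), take $\Phi=f^{n/2}\bar f^{\,n/2-1}$ with $f=y^Tv$. Taking real parts, using Hölder's inequality and passing to the supremum, we get
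$$
\tfrac12g\mu^n\le3(1+\mu)\mu^{n-1}+5n(1+\mu)^2\mu^{n-2}.
$$
Thus $g\mu^2\le13n(1+\mu)^2$. For $g\ge52n$ this forces $\mu\le1$, and so $\mu\le8\sqrt{n/g}$.

*A sharper bound on $\rho$.* The matrix $WrTW$ is the derivative at $w=0$ of $(U^{-1}-r-wrT)^{-1}$. For $|w|\le1/4$, the diagonal entries of $r+wrT$ have modulus at most $(1+r_{cc})/2$. The value of $g$ for this matrix is therefore at least $g/2$. Cauchy's formula and (a) give $u^TWrTWu'\prec g^{-1/2}|u||u'|$.

Together with (a), this yields, for unit $y$ and $z$,
$$
\begin{aligned}
&\rho(y,z)\prec g^{-1/2},\qquad \kappa-g\prec g^{1/2},\qquad \mathcal D_y\,\overline{z^Tv}\prec g^{-1},\\
&\mathcal D_y(z^Tv)-\langle y,z\rangle-\langle y,x\rangle\langle x,z\rangle\prec g^{-1/2}.
\end{aligned} \tag{20}
$$

*Part (b).* By polarisation we may take $x'=x$. Write $A=\sum_i\alpha_i\bar y_iy_i^T$ with orthonormal $y_i$. Put $f_i=y_i^Tv$, $Y=\langle v,Av\rangle$ and $\theta=g^{-1}\operatorname{tr}A$. Part (a) gives $Y\prec\theta$.

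Use (17) with $y=y_i$ and $\Phi=\alpha_if_i(Y-\theta)^{n-1}$, for even $n$, and sum over $i$. This gives
$$
g\,\mathbb E(Y-\theta)^n=\mathbb E\big[I_1(Y-\theta)^{n-1}\big]+(n-1)\,\mathbb E\big[I_2(Y-\theta)^{n-2}\big],
$$
where
$$
I_1=(g-\bar\kappa)Y+\sum_i\alpha_i\big(\mathcal D_{y_i}f_i-1-\overline{\rho(y_i,x)}f_i\big),\qquad
I_2=\sum_i\alpha_if_i\,\mathcal D_{y_i}Y .
$$
By (20), $I_1\prec g^{-1/2}\operatorname{tr}A+\|A\|$. Since $\operatorname{tr}A\le g$ and $\|A\|\le\min(1,\operatorname{tr}A)$, we get $I_1\prec(\operatorname{tr}A)^{1/2}$.

The term $I_2$ is the sum of the right sides of (18) and (19), evaluated at $y=z=\overline{Av}$. Write this vector as $T^{1/2}y'$. Then $|y'|^2=\langle v,AT^{-1}Av\rangle\le Y$. Put $\nu=|T^{1/2}v|$, so that $\nu\prec1$ by (16). Using $\|S\|\le3$, the four products are bounded in turn by
$$
4\nu^2|y'|^2,\qquad 3\nu(1+\nu)|y'|^2,\qquad 4\nu^2|y'|^2,\qquad 3\nu(1+\nu)|y'|^2 .
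$$
Hence $I_2\prec\theta$. By Hölder's inequality, $\mu'=\|Y-\theta\|_n$ satisfies $g\mu'^2\le C\big((\operatorname{tr}A)^{1/2}\mu'+\theta\big)$. This proves (b).

*Part (c).* The Gaussian covariance is
$$
\mathbb E\,\hat f_j\overline{\hat f_i}=g^{-1}\big(\langle y_i,y_j\rangle+\langle y_i,x\rangle\langle x,y_j\rangle\big).
$$
By (17), (20) and the chain rule, for $\Phi=\Phi(f)$,
$$
\Big|\mathbb E\,\bar f_i\Phi-\sum_j\mathbb E\big[\hat f_j\overline{\hat f_i}\big]\,\mathbb E\,\partial_j\Phi\Big|
\le\frac{C\sigma_i}{\sqrt g}\Big(\|\Phi\|_2+\sum_j\sigma_j\|\nabla_j\Phi\|_2\Big).
$$
For $\hat f$ the same relation holds with no error. Apply both relations to
$$
\frac d{dt}\mathbb E\Psi(f^t)=\operatorname{Re}\sum_i\mathbb E\Big[\Big(\frac{\bar f_i}{\sqrt t}-\frac{\overline{\hat f_i}}{\sqrt{1-t}}\Big)\bar\partial_i\Psi(f^t)\Big].
$$
The covariance terms cancel, and integration over $t$ gives (15). ∎

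### 4.2 Flux formulas for the built-up structure

We now compare the random fluxes of Sec. 3.1 with the mean fluxes of Sec. 3.2. Let $\chi_k$ be the indicator of the event that $\tilde g_q\ge n_0$ for all $q>k$. For an open block $j$, define
$$
\Delta_j^k(x,x')=\langle\psi_j^k(x),\psi_j^k(x')\rangle-\langle H_j^kx,\psi^k(x')\rangle,\qquad
u_k(x)=\sum_{s,t}L_k(s,t)|x_t|^2 . \tag{21}
$$
The quantity $u_k(x)$ is the sum of the mean modal energies that the source $x$ creates in the closed subsystems.

These defects obey a sum rule. Closed boundaries conserve inner products, $\tilde R$ is an isometry, and $\sum_jH_j^k=1$. Therefore
$$
\sum_{j\le k}\Delta_j^k(x,x')=\langle\psi^k(x),\psi^k(x')\rangle-\langle G_kx,G_kx'\rangle-\langle x,\psi^k(x')\rangle=\langle\tilde RG_kx,x'\rangle .
$$
In particular, for $\alpha$ in block $k$,
$$
\sum_{j\le k}\Delta^k_j(x,\tilde R\alpha)=\langle G_kx,\alpha\rangle=0 . \tag{22}
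$$

**Lemma 2.** *The following hold at each level $k$, for fixed vectors and every open block $j$. Each left side is understood to be multiplied by $\chi_k$.*

*(a) $y^TG_kx\prec\big(\sum_{s,t}L_k(s,t)|y_s|^2|x_t|^2\big)^{1/2}$.*

*(b) $\Delta_j^k(x,x')\prec\big(u_k(x)\langle x',H_j^kx'\rangle\big)^{1/2}$.*

*(c) $|\psi_j^k(x)|^2\prec\langle x,H_j^kx\rangle$, and $|\psi_j^k(x)|^2-\langle x,H_j^kx\rangle\prec\big(u_k(x)\langle x,H_j^kx\rangle\big)^{1/2}$.*

*(d) For $k\ge1$: $\ \tilde\tau_j\prec\tau_j$, $\ \tilde\tau_j-\tau_j\prec\tau_j^{1/2}$, $\ \tilde g_k-g_k\prec g_k^{1/2}$ and $\ \chi_{k-1}/\tilde g_k\prec1/g_k$. Moreover, $\mathbb E(\chi_k-\chi_{k-1})\le C/g_k$.*

**Proof.** We use downward induction on $k$. At level $P$ we have $G_P=0$ and $H_j^P=\Pi_j$, so (a) and (b) are trivial. Assume (a) and (b) at level $k$. We drop the level index and write $g=g_k$, $h=h_k$.

*Part (c) at level $k$.* Apply (a) to each component of $\Pi_j\tilde RGx$ and sum the squares. By (8), this gives the first bound. Next,
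$$
|\psi_j(x)|^2-\langle x,H_jx\rangle=\Delta_j(x,x)+\langle H_jx,\tilde RGx\rangle .
$$
By (a), the last term is $\prec|H_jx|\,u_k(x)^{1/2}$. Since $|H_jx|^2\le\langle x,H_jx\rangle$, the second bound follows from (b).

*Part (d) at level $k$.* Sum (c) over $x=\tilde Re$, where $e$ runs through an orthonormal basis of block $k$. By (8) and (9),
$$
\sum_e\langle\tilde Re,H_j\tilde Re\rangle=\tau_j,\qquad \sum_eu_k(\tilde Re)=\sum_{s>k}h(s)\le P .
$$
The Cauchy–Schwarz inequality now gives the first three bounds. By Markov's inequality, $\mathbb P(\chi_k=1,\ \tilde g<g/2)\le Cg^{-n}$. Where $\chi_{k-1}=1$ we have $g/\tilde g\le2+g\,\mathbf 1\{\tilde g<g/2\}$, which gives the fourth bound. The last bound follows from the same tail estimate if $g\ge2n_0$, and is trivial otherwise.

*Part (a) at level $k-1$.* Work on the event $\chi_{k-1}=1$ and condition on $U_{>k}$. Lemma 1 then applies to $W$, and (d) allows us to replace $1/\tilde g$ by $1/g$ in upper bounds. By (c), the last term in (7) is $\prec(\langle y,hy\rangle\langle x,hx\rangle/g)^{1/2}$. By (10), this proves (a).

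*Part (b) at level $k-1$.* Let $j<k$. Put
$$
u=u_{k-1}(x),\quad \eta=\langle x',hx'\rangle,\quad c=\psi_k(x),\quad c'=\psi_k(x'),\quad \alpha=Wc,\quad \alpha'=Wc' .
$$
By (10), $u$ is at least $u_k(x)$ and at least $\langle x,hx\rangle/g$. So (c) gives $|c|^2\prec gu$ and $|c'|^2\prec\eta$. Substituting (7) and (10) into (21) gives the exact expansion
$$
\begin{aligned}
\Delta_j^{k-1}(x,x')={}&(\Delta_j+\theta_j\Delta_k)(x,x')+(\Delta_j+\theta_j\Delta_k)(x,\tilde R\alpha')\\
&+\langle S_j\alpha,\psi_j(x')\rangle-\theta_j\langle c,r\alpha'\rangle+\big[\langle\alpha,A_j\alpha'\rangle-\theta_j\langle c,c'\rangle\big].
\end{aligned} \tag{23}
$$
We must bound this by $u^{1/2}(\langle x',H_jx'\rangle+\theta_j\eta)^{1/2}$. There are five terms, and we use $\theta_j\le1$ throughout.

1. The first term satisfies the bound by the induction hypothesis.
2. The linear functional $e\mapsto\Delta_j(x,\tilde Re)$ on block $k$ does not depend on $U_k$. Summing (b) over a basis shows that its squared norm is $\prec u\tau_j$. By the sum rule (22), the squared norm for $\Delta_k$ is then $\prec ug$. Lemma 1(a) bounds the second term by $\big((u\tau_j+\theta_j^2ug)\,\eta/g\big)^{1/2}$, which is at most $(2u\theta_j\eta)^{1/2}$.
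3. By Lemma 1(a), part (c) and $\|S_j\|\le1$, the third term is $\prec(u\langle x',H_jx'\rangle)^{1/2}$.
4. By Lemma 1(a), the fourth term is $\prec\theta_j(u\eta)^{1/2}$.
5. Part (d) gives $\tilde\tau_j/\tilde g-\theta_j\prec\tau_j^{1/2}/g$. With Lemma 1(b), the last term is $\prec(\tau_j^{1/2}/g)(gu\eta)^{1/2}=(u\theta_j\eta)^{1/2}$.

This completes the induction. ∎

## 5. Energy balance equations

### 5.1 The method

Solve the hybrid equations (2), and number the subsystems so that
$$
\mathcal E_1\ge\mathcal E_2\ge\dots\ge\mathcal E_P .
$$
Compute $g_p$ and $h_p$ from the Cholesky factorisation (11). Draw independent standard Gaussians: a vector $\zeta_p$ in each block $p$, and scalars $\gamma_p$. Start from $a^{(0)}=0$ and write $b^{(p)}=b_0+Ra^{(p)}$. For $p=1,\dots,P$, set
$$
X_p=\frac{\langle b^{(p-1)},h_pb^{(p-1)}\rangle}{g_p},\qquad
\beta_p=\frac{\gamma_p}{\sqrt{g_p}}\,h_p\,\overline{b^{(p-1)}}, \tag{24}
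$$
$$
a^{(p)}=a^{(p-1)}+\sqrt{X_p}\,\zeta_p+\beta_p . \tag{25}
$$
The output is $\hat a=a^{(P)}$. One sample costs $P$ multiplications by $R$, and no random linear system has to be solved.

The first formula in (24) is the energy balance for subsystem $p$, with the fields already drawn acting as known sources. The term $\sqrt{X_p}\,\zeta_p$ is a diffuse field. The term $\beta_p$ is the phase conjugate of the incoming wave and describes coherent backscattering.

**Theorem.** *Fix $P$, $J$ and $d$. There are constants $n_0$ and $C$, depending only on these three numbers, with the following property.*

*Let $O=(O_1,\dots,O_J)$, where each $O_i$ is a normalised response $\ell/\mathcal H(|\ell|^2)^{1/2}$ or a normalised energy $F/\mathcal H(F)$. Let $\varphi$ be a real $C^2$ function on $\mathbb C^J$ whose derivatives of order $0$, $1$ and $2$ are bounded by $(1+|z|)^d$. For every structure (1) with $\varepsilon\le1$, the event $\Omega=\{\chi_0=1\}$ satisfies*
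$$
\mathbb P(\Omega^c)\le C\varepsilon,\qquad
\big|\mathbb E[\mathbf 1_\Omega\,\varphi(O(a))]-\mathbb E\,\varphi(O(\hat a))\big|\le C\sqrt\varepsilon . \tag{26}
$$
*For bounded $\varphi$, the factor $\mathbf 1_\Omega$ may therefore be omitted. It may be omitted for all $\varphi$ if*
$$
1-R^\dagger R\ge\mathrm{diag}(\Lambda_1,\dots,\Lambda_P)\quad\text{with}\quad\Lambda_p\ge0,\quad\operatorname{tr}\Lambda_p\ge n_0 . \tag{27}
$$

Condition (27) asks for a fixed minimum of dissipation in each subsystem. The accuracy is still governed by $\varepsilon$, which may be far smaller than $1/n_0$.

### 5.2 Derivation of the error bound

We first bound the fields produced by the sweep.

**Lemma 3.** *For $s>p\ge0$, we have $X_s^{(p)}:=\sum_tL_p(s,t)|b_t^{(p)}|^2\prec\mathcal E_s$. Also $X_p\prec\mathcal E_p$, $\ |\Pi_j\beta_p|^2\prec\mathcal E_j$, and $\ y^Ta^{(p)}\prec(\sum_t\mathcal E_t|y_t|^2)^{1/2}$.*

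**Proof.** For $p=0$ we have $X_s^{(0)}=\mathcal E_s$. Suppose that the first claim holds below $p$, and let $q\le p$. By (10), $X_q=X_q^{(q-1)}\prec\mathcal E_q$. By (24) and (13),
$$
|\Pi_j\beta_q|^2\le|\gamma_q|^2h_q(j)X_q\prec\mathcal E_j .
$$
Now $|R_{tq}\zeta_q|^2\prec\tau_{tq}$ and $\|R_{tj}\|^2\le\min(1,\tau_{tj})$. Hence
$$
|b_t^{(p)}|^2\prec Q_t+\sum_{q\le p}\tau_{tq}\mathcal E_q+\sum_j\min(1,\tau_{tj})\mathcal E_j .
$$
Multiply by $L_p(s,t)$ and sum over $t$. The first two terms give $\mathcal E_s$, by (12). The third gives at most $2P^2\mathcal E_s$, by (14). This proves the first claim at $p$. The bound on $y^Ta^{(p)}$ follows from (25) and the bounds on $X_q$ and $\beta_q$. ∎

**Proof of the Theorem.** The bound on $\mathbb P(\Omega^c)$ follows from Lemma 2(d). For $e$ in block $k$, the outgoing wave $e+G_kRe$ has component $e$ in that block. So (27) gives $\tilde g_k\ge\operatorname{tr}A_0\ge\operatorname{tr}\Lambda_k\ge n_0$ for every $U$, and then $\Omega$ is certain. It remains to prove the second bound in (26). From here on, constants may also depend on $J$ and $d$.

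*Test functions.* List all responses $\ell_i=\ell_{i0}+y_i^Ta$ that occur in $O$, scaled so that $\mathcal H(|\ell_i|^2)=1$. Each normalised energy is then a sum $\sum_iw_i|\ell_i|^2$ with weights adding up to one. Give weight one to a response that is itself an observable, so that $\sum_iw_i=J$. Write $\varphi(O)=\Psi(\ell_1,\ell_2,\dots)$. At any random point whose coordinates are all $\prec1$, the chain rule gives
$$
\Psi\prec1,\qquad\nabla_i\Psi\prec w_i,\qquad\nabla_i\nabla_j\Psi\prec w_iw_j+w_i\delta_{ij}. \tag{28}
$$
These bounds do not depend on the number of responses.

*Interpolating fields.* Take the Gaussian variables independent of $U$, and put
$$
a^{[p]}=a^{(p)}+G_pb^{(p)} .
$$
Then $a^{[0]}=a$ and $a^{[P]}=\hat a$. Write $\Psi_p$ for the value of $\Psi$ at $a^{[p]}$. Since $\chi_P=1$, it suffices to prove, for each $p\ge1$,
$$
\big|\mathbb E\,\chi_{p-1}\Psi_{p-1}-\mathbb E\,\chi_p\Psi_p\big|\le C\sqrt\varepsilon . \tag{29}
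$$

Fix $p$ and abbreviate $b=b^{(p-1)}$, $h=h_p$, $g=g_p$, $\tilde g=\tilde g_p$. The vector $b$ is independent of $U$, so Lemma 2 applies to it conditionally. Put
$$
c=\psi_p^p(b),\qquad c_i=\psi_p^p(y_i),\qquad m_i=\ell_i\big(a^{(p-1)}+G_pb\big).
$$
Equations (7) and (25), with the symmetry of $R$ and $G_p$, give
$$
\ell_i(a^{[p-1]})=m_i+c_i^TWc, \tag{30}
$$
$$
\ell_i(a^{[p]})=m_i+g^{-1/2}\Big(\langle b,hb\rangle^{1/2}\,c_i^T\zeta_p+\gamma_p\langle hb,\psi^p(y_i)\rangle\Big). \tag{31}
$$

By (13), $\mathcal E_p\langle y_i,hy_i\rangle\le1$. On the event $\chi_p=1$, Lemmas 2 and 3 therefore give
$$
m_i\prec1,\qquad\ell_i(a^{[p]})\prec1,\qquad|c|^2\prec g\mathcal E_p,\qquad|c_i|^2\prec1/\mathcal E_p .
$$
The ordering of the subsystems is used once, in the bound
$$
u_p(b)\le\sum_{s>p}X_s^{(p-1)}\prec\sum_{s>p}\mathcal E_s\le P\mathcal E_p . \tag{32}
$$

*Replacing the boundary by a Gaussian.* Work on $\chi_{p-1}=1$, and condition on $U_{>p}$ and on the first $p-1$ steps of the sweep. Lemma 1(c) replaces (30) by
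$$
m_i+\tilde g^{-1/2}\big(|c|\,c_i^T\zeta_p+\gamma_p\langle c,c_i\rangle\big). \tag{33}
$$
Here $\sigma_i=\tilde g^{-1/2}|c||c_i|\prec1$ and $\tilde g^{-1/2}\prec g^{-1/2}$. All coordinates along the interpolation are $\prec1$, by Lemma 1(a). Average (15) over the conditioning and use (28) with Hölder's inequality. The replacement changes the expectation by at most $Cg^{-1/2}$.

*Replacing the coefficients.* Lemma 2(d), (c) and (b), together with (32), give in turn
$$
\tilde g^{-1/2}-g^{-1/2}\prec g^{-1},\qquad
|c|-\langle b,hb\rangle^{1/2}\prec\mathcal E_p^{1/2},\qquad
\langle c,c_i\rangle-\langle hb,\psi^p(y_i)\rangle=\Delta_p^p(b,y_i)\prec1 .
$$
For the middle bound, divide the second estimate of Lemma 2(c) by $\langle b,hb\rangle^{1/2}$. If that quantity vanishes, then $c=0$ by the first estimate.

It follows that (33) and (31) differ by a quantity $\prec g^{-1/2}$. The mean value theorem and (28) now give
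$$
|\mathbb E\,\chi_{p-1}(\Psi_{p-1}-\Psi_p)|\le Cg^{-1/2}.
$$
Finally, $|\mathbb E(\chi_p-\chi_{p-1})\Psi_p|\le Cg^{-1/2}$ by Lemma 2(d) and the Cauchy–Schwarz inequality. Since $1/g\le\varepsilon$, this proves (29). ∎

### 5.3 What the method provides

**(i) Exceedance probabilities.** Let $\varphi$ be a smoothed step of width $\delta\le1$. For any energy $F$ and level $t$, the probability $\mathbb P(F(a)>t\mathcal H(F))$ lies between the two numbers
$$
\mathbb P\big(F(\hat a)>(t\pm\delta)\mathcal H(F)\big)\mp C\delta^{-2}\sqrt\varepsilon .
$$
Condition (27) is not needed for this.

**(ii) The joint law of the modal energies.** Let $I_p=|a_p|^2/N_p$ be the reverberant intensity, so that $\mathcal H(I_p)=\mathcal E_p$. Since $N_p\ge1/\varepsilon$, we have $|\zeta_p|^2/N_p-1\prec\sqrt\varepsilon$. Lemma 3 then gives $I_p(\hat a)-X_p\prec\sqrt\varepsilon\,\mathcal E_p$. Thus (26) also holds with $(X_1,\dots,X_P)$ in place of the intensities of $\hat a$.

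**(iii) Corrected mean energies.** The increments in (25) have conditional mean zero. So $\Sigma_p=\mathbb E\,a^{(p)}a^{(p)\dagger}$ satisfies the closed recursion
$$
\Sigma_p=\Sigma_{p-1}+\frac1{g_p}\Big[\operatorname{tr}(h_pB_p)\,\Pi_p+h_p\bar B_ph_p\Big],\qquad
B_p=b_0b_0^\dagger+R\Sigma_{p-1}R^\dagger, \tag{34}
$$
with $\Sigma_0=0$. If the term $h_p\bar B_ph_p$ is dropped, (12) shows that the recursion returns the hybrid result $\sum_p\mathcal E_p\Pi_p$. That term is positive semidefinite and the recursion preserves order, so $\Sigma_P\ge\sum_p\mathcal E_p\Pi_p$.

Under (27), the Theorem applied to $|y^Ta|^2$ for every $y$ therefore gives the matrix inequalities
$$
(1-C\sqrt\varepsilon)\,\Sigma_P\le\mathbb E\,aa^\dagger\le(1+C\sqrt\varepsilon)\,\Sigma_P . \tag{35}
$$
Every mean energy is thus obtained with small relative error, without sampling. The uncorrected hybrid method is, asymptotically, a lower bound.

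Higher moments also obey closed linear recursions. The reason is that the conditional moments of (25) of order $n$ are polynomials of degree at most $n$ in $a^{(p-1)}$ and its conjugate.

## 6. Analytical validation

### 6.1 Chains

Let $R_{pq}=0$ for $|p-q|>1$, and let $b_0$ lie in block $1$. By (8) and (12), $\mathcal E_{p+1}=h_p(p+1)\mathcal E_p=\tau_{p+1,p}\mathcal E_p/g_{p+1}$. The natural order is therefore the required one. By induction, step $p$ of the sweep changes only block $p$. Writing $\tilde b_p=b_p^{(p-1)}$, it becomes
$$
\hat a_p=g_p^{-1/2}\big(|\tilde b_p|\,\zeta_p+\gamma_p\overline{\tilde b_p}\big),\qquad \tilde b_{p+1}=R_{p+1,p}\hat a_p,\qquad X_p=|\tilde b_p|^2/g_p . \tag{36}
$$

*Separate junctions.* Suppose that power enters and leaves each subsystem through orthogonal channels, so that $R_{21}\bar b_0=0$ and $R_{p+1,p}\bar R_{p,p-1}=0$. Then the backscattered wave is not passed on, and
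$$
\frac{X_p}{\mathcal E_p}=\prod_{q<p}\frac{\sum_it_{qi}\,\xi_{qi}}{\sum_it_{qi}} . \tag{37}
$$
Here $t_{qi}$ are the squared singular values of $R_{q+1,q}$, and the $\xi_{qi}$ are independent exponential variables of mean one. The hybrid mean is correct in this case. The relative variance is
$$
\prod_{q<p}\Big(1+\frac1{\nu_q}\Big)-1,\qquad \nu_q=\frac{(\sum_it_{qi})^2}{\sum_it_{qi}^2}.
$$
For point connections it equals $2^{p-1}-1$, whereas adding the variances of the junctions would give $p-1$. Product formulas of this kind are known for chains at high loss [9, 10]. Here they follow with an error bound and for any coupling strength.

*A shared junction.* Choose one channel $e_p$ in each subsystem, and take $b_0=e_1$ and $N_p=N$. On the span of these channels let
$$
R=\lambda\sum_{p<P}(e_{p+1}e_p^T+e_pe_{p+1}^T),\qquad0<\lambda<\tfrac12 .
$$
On the remaining channels let $R$ be $\varrho$ times the identity, with $0\le\varrho<1$. Each subsystem then has a single point connection to one lossy deterministic structure. As $N(1-\varrho^2)\to\infty$, condition (27) holds and $\varepsilon\to0$.

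In (36), $e_p^T\hat a_p$ is now conditionally Gaussian with variance $2X_p$. Therefore $X_p/\mathcal E_p=\prod_{q<p}2\xi_q$, with independent unit exponentials $\xi_q$. By the Theorem,
$$
\mathbb E\,I_P=\big(2^{P-1}+O(\sqrt\varepsilon)\big)\,\mathcal E_P . \tag{38}
$$
The hybrid equations (2) thus lose 3 dB at every stage, however large the modal overlap.

For $\varrho=0$, this failure can be checked without the Theorem. Terms of different degree in the Neumann series of (1) are uncorrelated. The lowest term in $a_P$ is $\lambda^{P-1}U_Pe_P\prod_{q<P}e_q^TU_qe_q$, and $\mathbb E|e_q^TU_qe_q|^2=2/(N+1)$. Hence
$$
\mathbb E|a_P|^2\ge\Big(\frac{2\lambda^2}{N+1}\Big)^{P-1},\qquad\text{while}\qquad N\mathcal E_P\sim\Big(\frac{\lambda^2}N\Big)^{P-1}.
$$

### 6.2 The order of the error is sharp

Take $P=1$, $b_0=e$ and $R=\frac12ee^T$, where $e$ is one of $N$ channels. Then $\varepsilon=\mathcal E_1=1/(N-\frac14)$. The response $\ell=e^Ta$ equals $u/(1-u/2)$, with $u=e^TUe$. The phase of $u$ is uniform and independent of $|u|$, so
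$$
\mathbb E\,\ell^2\bar\ell=\sum_{k\ge2}(k-1)\,2^{3-2k}\,\mathbb E|u|^{2k}\ge\tfrac12\big(\mathbb E|u|^2\big)^2=\frac2{(N+1)^2}.
$$
After division by $\mathcal E_1^{3/2}$, this is at least a constant times $\sqrt\varepsilon$. The same moment vanishes for $\hat a$. The order of the error in (26) therefore cannot be improved.

## 7. Conclusion

The direct field model and the SEA matrix of a hybrid calculation determine the whole probability law of the response at large effective modal overlap. The sweep (24)–(25) produces this law with a proved error, for any topology and any coupling strength. The recursion (34) corrects the mean energy equations, which can otherwise fail by a factor exponential in the number of subsystems.

The result has limits. The COE description of the random boundaries is assumed, and is not derived from the wave equation. The constants in the Theorem depend on $P$ and have not been evaluated, and no numerical tests are reported. Correlations between frequencies are not treated. Finally, energy fluctuations of relative size $O(\sqrt\varepsilon)$ lie within the error of the method. When all junctions have very many channels, these may be the only fluctuations of the subsystem energies, and variance theories such as [5] are still needed to estimate them.
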